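# The Hochschild cohomology of $U_q^+(\mathfrak g)$ and of quantum Schubert cells in all degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g$ be a simple Lie algebra and $q$ not a root of unity. We determine the Hochschild cohomology of every quantum Schubert cell algebra $U_q^+[w]$, in every degree and weight, in terms of the classical BGG category $\mathcal O$. The answer is independent of $q$ and agrees with the Poisson cohomology of the Schubert cell. For $U_q^+(\mathfrak g)$ it is given by extensions between Verma modules, and for regular integral parameters by the cohomology of open Richardson varieties.

## 1. Introduction

Let $k$ be a field of characteristic $0$ and let $q\in k^*$ not be a root of unity. Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a split simple Lie algebra of rank $n$, with $N$ positive roots, root lattice $Q$, Weyl group $W$, longest element $w_0$ and dual Coxeter number $h^\vee$.

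For $w\in W$, let $A_w=U_q^+[w]$ be the quantum Schubert cell algebra [DKP], graded by $Q$. These are the principal examples of quantum nilpotent algebras. They include $U_q^+(\mathfrak g)=A_{w_0}$ and quantum matrices of all sizes.

### Previous results

Caldero [Ca] computed the centre of $U_q^+(\mathfrak g)$. Launois, Lopes and Oppong [LLO] proved that $HH^1(U_q^+(\mathfrak g))$ is free of rank $n$ over the centre when $n\ge2$. Their general theorem needs a hypothesis on the centre that excludes many $A_w$. Its Poisson analogue [P] also concerns degree one. Launois and Lenagan [LL] computed $HH^1$ for square quantum matrices.

To my knowledge, computations in all degrees were available only in special cases: quantum affine spaces [Wa], down-up algebras such as $U_q^+(\mathfrak{sl}_3)$ [CHS], and $2\times2$ quantum matrices. In the last case Towers [To] showed, for transcendental $q$, that Hochschild and Poisson cohomology agree.

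### New results

For $\eta\in\mathfrak h^*_{\mathbb Q}$, let $A_w^\eta$ be the regular bimodule with right action twisted by the automorphism that multiplies weight $\beta$ by $q^{(\eta,\beta)}$. Thus $A_w^0=A_w$. A cochain has weight $\gamma$ if it raises weights by $\gamma$. Since $A_w\otimes A_w^{op}$ is noetherian, Hochschild cohomology is the direct sum of its weight spaces.

Write $M(\lambda)$ for the Verma module of highest weight $\lambda-\rho$. For $u\in W$, let $X_u(\lambda)$ be the twisted Verma module constructed in §4. It has the character of $M(u^{-1}\lambda)$, and $X_e(\lambda)=M(\lambda)$.

**Theorem A.** *Let $w\in W$, $\gamma\in Q$ and $\eta\in\mathfrak h_{\mathbb Q}^*$. Put*
$$\lambda=\rho+\tfrac12(\gamma-\eta),\qquad \mu=w\rho-\tfrac12(\gamma+\eta),\qquad u=ww_0 .$$
*Then, for every $i$,*
$$\dim HH^i(A_w,A_w^\eta)_\gamma=\dim H_i\big(w\mathfrak n^-,M(\lambda)\big)_{\mu-w\rho}=\dim \operatorname{Ext}_{\mathcal O}^{\ell(w)-i}\big(M(u^{-1}\mu),X_u(\lambda)\big).$$
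*The last two spaces are formed for the classical Lie algebra $\mathfrak g$. In particular, the dimension is independent of $q$, and it is zero unless $\mu\in W\lambda$.*

Let $G\supset B,B^-$ be the complex adjoint group and its opposite Borel subgroups. Let $HP^\bullet(BwB/B)$ be the algebraic Poisson cohomology of the Schubert cell for the standard Poisson structure. Grade it by the maximal torus so that functions have weights in $Q^+$.

**Theorem B.** *For all $w$, $i$ and $\gamma$, we have $\dim HH^i(A_w)_\gamma=\dim HP^i(BwB/B)_\gamma$.*

Let $\mathcal R_{y,x}=(B^-yB\cap BxB)/B$ be the open Richardson variety. It is empty unless $y\le x$, and is then smooth and irreducible of dimension $\ell(x)-\ell(y)$.

**Theorem C.** *Let $\gamma\in Q$ and $\nu=\rho+\gamma/2$.*

1. *We have $\dim HH^i(U_q^+(\mathfrak g))_\gamma=\dim\operatorname{Ext}^{N-i}_{\mathcal O}(M(-\nu),M(\nu))$.*
2. *Suppose $\nu=y\lambda$ with $y\in W$ and $\lambda$ regular, dominant and integral. This dimension is $\dim H^{i-2\ell(y)}(\mathcal R_{y,yw_0},\mathbb C)$ if $w_0\lambda=-\lambda$, and is zero otherwise.*
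3. *For all other $\nu$, it is zero when $i<h^\vee-1$.*

*Consequently, for $i<h^\vee-1$,*
$$HH^i(U_q^+(\mathfrak g))\cong\bigoplus_{\lambda}\ \bigoplus_{y\in W}H^{i-2\ell(y)}(\mathcal R_{y,yw_0},k).$$
*Here $\lambda$ runs over the regular dominant integral weights with $w_0\lambda=-\lambda$, and the $(\lambda,y)$ summand has weight $2(y\lambda-\rho)$.*

For $n\ge 2$ and $i=0,1$, this recovers the graded dimensions found in [Ca] and [LLO]. The freeness found in [LLO] does not persist in degree two.

**Corollary D.** *Suppose $\mathfrak g$ is not of type $A_1$, $A_2$ or $B_2$, and let $\lambda$ range as above. Then $HH^2(U_q^+(\mathfrak g))$ has dimension $\binom n2+1$ in each weight $2(\lambda-\rho)$, dimension $1$ in each weight $2(s_j\lambda-\rho)$ for $1\le j\le n$, and no other weights. As a module over the centre, it is neither torsion-free nor finitely generated.*

**Corollary E.** *For all $w$ and $i$, we have $\dim HH^i(A_w)_0=\dim H^i(\mathcal R_{e,w},\mathbb C)$. In particular, for coprime $a,b$, the weight zero Hochschild cohomology of $a\times b$ quantum matrices has total dimension*
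$$\frac{2^{a+b-1}}{a+b}\binom{a+b}{a}.$$

When $w=w_0$, every pair of rational weights $\lambda,\mu$ with $\lambda-\mu\in Q$ occurs in Theorem A. Computing the twisted Hochschild cohomology of $U_q^+(\mathfrak g)$ is therefore equivalent to the classical problem of computing extensions between Verma modules. Our results concern graded vector spaces. We do not determine cup products or Gerstenhaber brackets.

### Method

In §3 we identify Hochschild cohomology with the dual of the homology of a quantum Verma module. This refines Mac Lane's change of variables for Hopf algebras, used for coideal subalgebras in [Kr]. In §4 we pass to Ext groups, using Arkhipov's twisting by localization (see [AL]). In §5 we remove $q$. That section follows the deformation method of [AJS, Fi, Lo]; a quantum Soergel theory for formal $q$ appears in [FL]. We give a direct proof because we need every non-root of unity and must keep track of twisted Verma modules.

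## 2. Preliminaries

Extending scalars, assume that $k$ is algebraically closed. Fix a homomorphism $\mathbb Q\to k^*$, $r\mapsto q^r$. It is injective.

We use the conventions of [J] for $U=U_q(\mathfrak g)$, allowing $K_\xi$ for all $\xi\in\mathfrak h_{\mathbb Q}^*$. Thus
$$\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .$$
We write $\Delta x=x_1\otimes x_2$, omitting sums, and put $H=U^{\ge0}$. The Drinfeld pairing $U^{\le0}\times H\to k$ satisfies
$$(y,xx')=(y_2,x)(y_1,x'),\qquad (yy',x)=(y,x_1)(y',x_2),$$
$$(Sy,Sx)=(y,x),\qquad (K_\xi,K_\zeta)=q^{-(\xi,\zeta)} .$$
It pairs only opposite weights and is nondegenerate on $U^-\times U^+$ [J, 6.12, 8.30]. In $U$ we have
$$(y_2,x_2)\,x_1y_1=(y_1,x_1)\,y_2x_2\qquad(x\in H,\ y\in U^{\le0}).\tag{2.1}$$

Let $T_x$ be Lusztig's automorphisms. Let $\tau$ be the antiautomorphism that fixes $E_i,F_i$ and inverts $K_\xi$, so that $\tau T_i\tau=T_i^{-1}$. For $x\in W$, the algebra $U^\pm[x]$ is an iterated Ore extension in the root vectors of a reduced word for $x$. The ordered monomials, in either order, form a basis [J, Ch. 8; DKP].

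By [HS, Theorem 7.3], $U^+[x]U^0$ is a right coideal, that is, $\Delta(U^+[x]U^0)\subset U^+[x]U^0\otimes H$. Both the Chevalley involution and $S$ reverse the coproduct. On each weight space of $U^-$, the maps $S$ and $\tau$ differ by a scalar and a factor $K_\xi$. Hence $\tau(U^-[x])U^0$ is also a right coideal.

Fix $w$, put $\ell=\ell(w)$ and $u=ww_0$, and define
$$A=\bigoplus_\beta K_{-\beta}U^+[w]_\beta,\qquad C=\tau(U^-[u]),\qquad V=T_w(U^-).$$
The map $x\mapsto q^{(\beta,\beta)/2}K_{-\beta}x$, for $x$ of weight $\beta$, is an algebra isomorphism $A_w\to A$. It identifies $A_w^\eta$ with the bimodule $AK_\eta\subset H$. Let $\widetilde U^+\cong U^+$ be the algebra generated by the $E_iK_i$.

**Lemma 2.1.**

1. *$\Delta A\subset A\otimes H$ and $\Delta C\subset C\otimes U^{\le0}$.*
2. *$(c,a)=\varepsilon(c)\varepsilon(a)$ for $c\in C$ and $a\in A$.*
3. *Multiplication $A\otimes C\to V$ is bijective, and $ca=(c_2,a_2)\,a_1c_1$.*
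4. *$\tau(V)=T_u(\widetilde U^+)$, and this algebra contains $U^-[u]$.*

*Proof.* For (1), intersect the right coideals above with the right coideals $\bigoplus K_{-\beta}U^+_\beta$ and $U^-$.

For (2), the weights of $A$ lie in $-wQ^+$, and so do those of $C$. Two such weights are opposite only if both are zero.

For (3), choose a reduced word $w_0=s_{i_1}\cdots s_{i_N}$ that begins with one for $w$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Then $u=s_{i_N^*}\cdots s_{i_{\ell+1}^*}$. Recall that $T_xF_i=F_j$ whenever $x\alpha_i=\alpha_j$ [J, 8.20]. This gives
$$T_{w_0}F_{i^*}=T_iF_i=-K_i^{-1}E_i,\qquad T_{i_1}\cdots T_{i_{j-1}}F_{i_j}=\tau\big(T_{i_N^*}\cdots T_{i_{j+1}^*}F_{i_j^*}\big).$$
Apply $T_w$ to the root vectors of $U^-$ for the reduced word $(i_{\ell+1},\dots,i_N,i_1^*,\dots,i_\ell^*)$. By the second formula, the first $N-\ell$ become the PBW generators of $C$. By the first formula and $T_{w_0}T_{i^*}=T_iT_{w_0}$, the last $\ell$ become the PBW generators of $A$, up to scalars. This proves bijectivity. The commutation rule follows from (2.1), (1) and (2).

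For (4), we have $T_{w_0}=T_{w^{-1}}T_u$. Hence $\tau(V)=T_{w^{-1}}^{-1}(U^-)=T_uT_{w_0}^{-1}(U^-)=T_u(\widetilde U^+)$. It contains $\tau(C)=U^-[u]$. ∎

We also use Poincaré duality. Let $D$ be $U^-[x]$, $\widetilde U^+$ or a classical counterpart, with $r$ PBW generators of total weight $\sigma$. The trivial module has a finite graded free resolution, and $\operatorname{Ext}^\bullet_D(k,D)$ is one-dimensional, in degree $r$ and weight $-\sigma$. Hence, for every graded module $Y$,
$$\operatorname{Tor}^D_j(k,Y)_{\xi+\sigma}\cong\operatorname{Ext}_D^{r-j}(k,Y)_\xi .\tag{2.2}$$

## 3. From Hochschild cochains to Verma modules

**Proposition 3.1.** *Let $\lambda,\mu$ be as in Theorem A, and let $M(\lambda)$ be the Verma module for $U_q(\mathfrak g)$. Then*
$$HH^i(A,AK_\eta)_\gamma\cong\big(\operatorname{Tor}_i^{\tau(V)}(k,M(\lambda))_{\mu-w\rho}\big)^* .$$

*Proof.* **Step 1: a $U$-module inside $H$.** The algebras $H$ and $U^{\le0}$ act on $H$ by
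$$\operatorname{ad}(x)h=x_1hS(x_2),\qquad y\cdot h=(Sy,h_1)h_2 .$$
From $\Delta(\operatorname{ad}(x)h)=x_1h_1S(x_3)\otimes\operatorname{ad}(x_2)h_2$ we obtain
$$y\cdot\operatorname{ad}(x)h=(Sy_1,x_1)(y_3,x_3)\operatorname{ad}(x_2)(y_2\cdot h).$$
Equivalently, these operators satisfy (2.1).

Both actions preserve $I_\kappa=U^+K_\kappa$. On $U^+_\beta K_\kappa$, the element $K_\xi$ acts by $q^{(\xi,\beta)}$ in the first action and by $q^{(\xi,\beta+\kappa)}$ in the second. On this space, (2.1) therefore gives
$$[\operatorname{ad}E_i,\,F_j\cdot{}]=\delta_{ij}\frac{q^{(\alpha_i,\beta)}-q^{-(\alpha_i,\beta+\kappa)}}{q_i-q_i^{-1}} .$$
Thus $I_\kappa$ is a $U$-module in which $E_i$ acts by $q^{(\alpha_i,\kappa)/2}\operatorname{ad}E_i$, the element $F_i$ acts by $F_i\cdot{}$, and $U^+_\beta K_\kappa$ has weight $\beta+\kappa/2$. In this module $K_i^{-1}E_i$ acts by $\operatorname{ad}(K_i^{-1}E_i)$. So $A$ acts by $\operatorname{ad}$, and $C$ by the dot action.

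By nondegeneracy of the pairing, only the multiples of $K_\kappa$ are killed by all $F_i$. Make the graded dual of $I_\kappa$ a left module through $\tau$. It is then generated by a vector of highest weight $-\kappa/2$, and it has the character of a Verma module. Hence
$$I_\kappa^*\cong M(\rho-\kappa/2).\tag{3.1}$$

This module is free over $\tau(C)$. Therefore $I_\kappa$ is an injective graded $C$-module, and its space of $C$-invariants has the graded dimension of $U^+[w]K_\kappa$. By Lemma 2.1(1) and the weight argument for Lemma 2.1(2), every element of $AU^0$ is $C$-invariant. It follows that
$$H^C=AU^0.\tag{3.2}$$

**Step 2: change of variables.** Give $A^{\otimes r}$ the diagonal right $H$-coaction $x\mapsto x_0\otimes x_1$. It is then a $C$-module by $c\triangleright x=(c,x_1)x_0$. The formulas
$$g(x)=f(x_0)S(x_1),\qquad f(x)=g(x_0)x_1$$
define mutually inverse bijections of $\operatorname{Hom}_k(A^{\otimes r},H)$. By the antipode identities, they transform the Hochschild differential of $f$ into
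$$\begin{aligned}dg(a^1,\dots,a^{r+1})={}&\operatorname{ad}(a^1)g(a^2,\dots,a^{r+1})+\sum_{j=1}^r(-1)^jg(\dots,a^ja^{j+1},\dots)\\&+(-1)^{r+1}g(a^1,\dots,a^r)\varepsilon(a^{r+1}).\end{aligned}\tag{3.3}$$

We claim that $g$ is $C$-linear if and only if $f$ takes values in $H^C$. We use $c\cdot(hh')=(c_1\cdot h)(c_2\cdot h')$, where $c_1\in C$. If $g$ is $C$-linear, then
$$c\cdot f(x)=g(x_0)(c_1,x_1)(Sc_2,x_2)x_3=\varepsilon(c)f(x).$$
Conversely, if $f$ takes values in $H^C$, then
$$c\cdot g(x)=f(x_0)\,(c\cdot Sx_1)=f(x_0)S(x_1)(c,x_2)=g(c\triangleright x).$$

The coaction sends $(A^{\otimes r})_\beta$ into $\bigoplus_{\beta'}(A^{\otimes r})_{\beta'}\otimes U^+_{\beta-\beta'}K_{-\beta}$. Hence $f$ maps each $(A^{\otimes r})_\beta$ into $U^+_{\beta+\gamma}K_{\eta-\beta-\gamma}$ exactly when $g$ maps each into $U^+_{\beta+\gamma}K_{\eta-\gamma}$.

Together with (3.2), this identifies the weight $\gamma$ Hochschild complex of $AK_\eta$ with
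$$\operatorname{Hom}_C(A^{\otimes\bullet},I_{\eta-\gamma})_{(\gamma+\eta)/2},\tag{3.4}$$
equipped with the differential (3.3).

**Step 3: a resolution over $V$.** Let $B_r=A\otimes A^{\otimes r}$ be the bar resolution of the left $A$-module $k$. Let $C$ act on it by $\triangleright$. By Lemma 2.1(3), this makes $B_r$ a $V$-module, isomorphic to $V\otimes_CA^{\otimes r}$.

The multiplication faces are comodule maps, so they are $C$-linear. The last face and the augmentation are $C$-linear because
$$c\triangleright(x\otimes a)=(c_2\triangleright x)\otimes(c_1\triangleright a),\qquad \varepsilon(c_1\triangleright a)=(c_1,a)=\varepsilon(c_1)\varepsilon(a).$$
Thus $B_\bullet$ resolves $k$ over $V$.

Since $V$ is free as a right $C$-module, the graded Ext groups satisfy
$$\operatorname{Ext}^j_V(B_r,I_\kappa)=\operatorname{Ext}^j_C(A^{\otimes r},I_\kappa)=0\qquad(j>0).$$
So (3.4) computes $\operatorname{Ext}^\bullet_V(k,I_{\eta-\gamma})_{(\gamma+\eta)/2}$. Dualizing with (3.1) proves the proposition. ∎

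## 4. Twisted Verma modules

In §§4–5, $U$ is either $U_q(\mathfrak g)$ or $U(\mathfrak g)$. In the classical case the $T_i$ are the Tits automorphisms and $\widetilde U^+=U(\mathfrak n)$. Put $V'=T_u(\widetilde U^+)$. This is $\tau(V)$ in the quantum case and $U(w\mathfrak n^-)$ in the classical case.

Let $R$ be the power series ring over $k$ in $n$ variables, with coordinates $t_\xi$ depending linearly on $\xi\in\mathfrak h_{\mathbb Q}^*$. A *weight module* over an $R$-algebra $R'$ is an $\mathfrak h^*_{\mathbb Q}$-graded $U\otimes R'$-module in which $K_\xi$ acts on weight $\zeta$ by $q^{(\xi,\zeta)}e^{t_\xi}$. In the classical case, $h_\xi$ acts by $(\xi,\zeta)+t_\xi$.

We have Verma modules $M_{R'}(\nu)$ and their contravariant duals $M_{R'}^\vee(\nu)$. For $R'=k$ we omit the subscript and recover the usual category $\mathcal O$ with rational weights.

Put $m=\ell(u)=N-\ell$. Extend a reduced word for $u$ to one for $w_0$, and let $f_1,\dots,f_N\in U^-$ be its root vectors. Let $U_j$ be the subalgebra generated by $f_1,\dots,f_j$. Then $U_m=U^-[u]$, and $f_1,\dots,f_m$ have total weight $u\rho-\rho$.

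**Lemma 4.1.** *The powers of $f_j$ form an Ore set in every subalgebra of $U$ containing $f_j$.*

*Proof.* Applying a braid automorphism, we may assume $f_j=F_i$. The algebra $U$ is a directed union of noetherian domains, so it has a skew field of fractions. By the defining relations, each generator of $U$ lies in a finite-dimensional subspace of this field that is stable under conjugation by $F_i$. The same then holds for every $x\in U$.

The minimal polynomial of conjugation gives a relation $\sum_{s=0}^r c_sF_i^sxF_i^{r-s}=0$ with $c_0c_r\ne0$. Iterating such relations gives both Ore conditions. ∎

Starting from $Y_0=M_R(\lambda)$, define $U\otimes R$-modules by
$$0\to Y_{j-1}\to Y_{j-1}[f_j^{-1}]\to Y_j\to0\qquad(1\le j\le m).\tag{4.1}$$
To see that the first map is injective, we show by induction that $Y_j=U^-\otimes_{U_j}Z_j$, where $Z_j$ has $R$-basis
$$f_j^{-b_j}\otimes\cdots\otimes f_1^{-b_1}\qquad(b_s\ge1).$$
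The element $f_j$ acts injectively on $U_j\otimes_{U_{j-1}}Z_{j-1}=\bigoplus_{b\ge0}f_j^b\otimes Z_{j-1}$. The localization of this module is the same sum over $b\in\mathbb Z$. Induction from $U_j$ to $U^-$ is exact by PBW, and it commutes with localization by Lemma 4.1. This proves the induction step.

Thus $Y_m$ has $R$-basis
$$f_N^{a_N}\cdots f_{m+1}^{a_{m+1}}\otimes f_m^{-b_m}\otimes\cdots\otimes f_1^{-b_1}\qquad(a_s\ge0,\ b_s\ge1).\tag{4.2}$$
Define $X_R$ by letting $x\in U$ act on $Y_m$ as $T_u(x)$, and $t_\xi$ as $t_{u\xi}$. Weight $\zeta$ in $Y_m$ becomes weight $u^{-1}\zeta$ in $X_R$. By (4.2), $X_R$ has free weight spaces and the character of $M(u^{-1}\lambda)$. Set $X_u(\lambda)=X_R\otimes_Rk$. The construction commutes with base change, because (4.1) splits over $R$.

Let $D$ be $V'$ or $U_m$. For $j\le m$ we have $f_j\in D$ and $k\otimes_DD[f_j^{-1}]=0$. By flatness of localization, the middle term of (4.1) has zero $\operatorname{Tor}^D_\bullet(k,-)$. Hence there are weight-preserving isomorphisms
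$$\operatorname{Tor}_i^D(k,Y_0)\cong\operatorname{Tor}^D_{i+m}(k,Y_m),\tag{4.3}$$
which also hold after any base change.

**Proposition 4.2.** *In both the quantum and the classical case,*
$$\operatorname{Tor}^{V'}_i(k,M(\lambda))_{\mu-w\rho}\cong\operatorname{Ext}_{\mathcal O}^{\ell-i}\big(M(u^{-1}\mu),X_u(\lambda)\big).$$

*Proof.* Since $w\rho=-u\rho$, (4.3) and (2.2) identify the left side with
$$\operatorname{Tor}_{i+m}^{\widetilde U^+}(k,X_u(\lambda))_{u^{-1}\mu+\rho}\cong\operatorname{Ext}^{\ell-i}_{\widetilde U^+}(k,X_u(\lambda))_{u^{-1}\mu-\rho}.$$
On $\mathcal O$, the $\delta$-functors $\operatorname{Ext}_{\widetilde U^+}^\bullet(k,-)_{\nu-\rho}$ and $\operatorname{Ext}^\bullet_{\mathcal O}(M(\nu),-)$ agree in degree zero. Both vanish in positive degrees on injectives. Indeed, injectives have dual Verma flags, and dual Verma modules are injective graded $\widetilde U^+$-modules. So the two $\delta$-functors agree. ∎

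**Lemma 4.3.** *Let $X$ be any base change of $X_R$, and let $\nu=u^{-1}\lambda$.*

1. *If $\nu-\rho-\beta$ is a weight of $X/\sum F_iX$, then $u\beta\in-Q^+$.*
2. *If it is the weight of a nonzero vector killed by all $E_i$, then $u\beta\in Q^+$.*

*Proof.* The corresponding weight of $Y_m$ is $\lambda-u\rho-u\beta$.

The elements $f_j$ with $j>m$ lie in $T_u(U^-)$. By (4.2), the quotient in (1) is therefore spanned by the image of $Z_m$. The weights of $Z_m$ lie in $\lambda-u\rho+Q^+$, which proves (1).

A vector as in (2) is $V'$-invariant in $Y_m$, hence $U_m$-invariant. By (2.2) and (4.3), it gives a nonzero element of $\operatorname{Tor}^{U_m}_0(k,Y_0)$ of weight $\lambda-\rho-u\beta$. All weights of $Y_0$ are at most $\lambda-\rho$, which proves (2). ∎

## 5. Independence of $q$

### Standard facts

Let $\mathbb F$ be the fraction field of $R$, and let $\mathsf p$ be Kostant's partition function. We use the following two facts in both the quantum and the classical case.

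**(S) Shapovalov determinant** [DK, Proposition 1.9; Hu, Ch. 5]. In weight $\nu-\rho-\beta$, the determinant of the canonical map $M_R(\nu)\to M_R^\vee(\nu)$ is a unit times
$$\prod_{\alpha>0,\ \langle\nu,\alpha^\vee\rangle\in\mathbb Z_{>0}}t_\alpha^{\,\mathsf p(\beta-\langle\nu,\alpha^\vee\rangle\alpha)} .$$
The factors in the quantum formula are $q^{2(\nu,\alpha)}e^{2t_\alpha}-q^{c(\alpha,\alpha)}$ with $c\ge1$. Such a factor is a unit unless $c=\langle\nu,\alpha^\vee\rangle$, and is then a unit times $t_\alpha$.

**(Z) Central characters.** If the central characters of $M_R(\nu)$ and $M_R(\nu')$ agree modulo a prime $\mathfrak p$, then $\nu'=x\nu$ for some $x\in W$ such that $t_{x\xi-\xi}\in\mathfrak p$ for all $\xi$.

This follows from the Harish-Chandra isomorphism [J, 6.25–6.26, 8.30]. That theorem makes the two shifted highest weights $W$-conjugate modulo $\mathfrak p$, as characters of a $W$-stable lattice of full rank. Reducing modulo the maximal ideal gives $\nu'=x\nu$, and the condition on the $t_\xi$ remains. If $\mathfrak p$ has height one, then either $x=e$, or $x=s_\alpha$ and $\mathfrak p=(t_\alpha)$.

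Fix a linkage class $\Lambda=W\nu\cap(\nu+Q)$. It is an orbit of the integral Weyl group, with a unique maximal element $\nu^+$ and a unique antidominant element $\nu^-$ [Hu, §§3.4–3.5].

Among weight modules over $R$ with weights at most $\nu^+-\rho$, each weight space functor is represented by a projective with a finite Verma flag. By (Z), these projectives, and hence the category, split according to linkage classes. Let $\mathcal O_R$ be the summand belonging to $\Lambda$.

We use the following standard consequences of this construction (see [Fi, §2; Lo, §2]). The category $\mathcal O_R$ is the module category of an $R$-algebra that is free of finite rank. It is a highest weight category with standard objects $M_R(\nu)$, $\nu\in\Lambda$. Base change to $k$ gives the corresponding block of $\mathcal O$. Finitely generated projectives have Verma flags, and so do kernels of surjections between modules with Verma flags.

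By (S), base change to $\mathbb F$ gives a semisimple category with simple objects $M_{\mathbb F}(\nu)$. We regard $M_R(\nu)\subset M_R^\vee(\nu)$ as submodules of $M_{\mathbb F}(\nu)$. They are the smallest and the largest submodules with their common highest weight space. A subscript $\mathfrak p$ denotes localization at a height one prime, and $k(\mathfrak p)$ is its residue field.

### Two lemmas

**Lemma 5.1.** *We have $M_{\mathfrak p}^\vee(\nu)=M_{\mathfrak p}(\nu)$ unless $\mathfrak p=(t_\alpha)$ with $\alpha>0$ and $\langle\nu,\alpha^\vee\rangle\in\mathbb Z_{>0}$. In that case:*

1. *$M^\vee_{\mathfrak p}(\nu)/M_{\mathfrak p}(\nu)$ is the simple module $M_{k(\mathfrak p)}(s_\alpha\nu)$.*
2. *Every map $M_R(s_\alpha\nu)\to M_{\mathbb F}(\nu)/M_{\mathfrak p}(\nu)$ lands in this submodule. These maps form an $R_{\mathfrak p}$-module of length one.*

*Proof.* The first assertion follows from (S). In the remaining case, (S) shows that the lengths of the weight spaces of the quotient give the character of $M(s_\alpha\nu)$. The quotient therefore has a simple subquotient of highest weight $s_\alpha\nu-\rho$. By (S) again, this simple module is the whole Verma module over $k(\mathfrak p)$. Comparing lengths proves (1).

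The module $M_{\mathbb F}(\nu)/M_{\mathfrak p}^\vee(\nu)$ has no singular vectors below its highest weight. This gives (2). ∎

Over $k$, the module $M(\nu)$ has finite length. Any simple submodule is a Verma module, because $U^-$ is a domain, so it is $M(\nu^-)$ by (S). The quotient by this submodule has smaller growth, so $M(\nu^-)$ occurs exactly once in $M(\nu)$.

Let $P\in\mathcal O_R$ be the projective cover of $M(\nu^-)$, and put $\mathbb V=\operatorname{Hom}(P,-)$. This functor to $R$-modules is exact and commutes with $\otimes_R$. Moreover, $\mathbb VM_R(\nu)\cong R$ for each $\nu\in\Lambda$. Fix such isomorphisms.

**Lemma 5.2.** *Let $Y\in\mathcal O_R$ have a Verma flag, and let $D$ be any $R$-module. A morphism $\varphi$ into $Y\otimes_RD$ is zero whenever $\mathbb V\varphi=0$.*

*Proof.* We show that every nonzero submodule $Z\subset Y\otimes D$ has $\mathbb VZ\ne0$. Since $Y$ is flat, we may assume that $Z$ is cyclic and $D$ is finitely generated.

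Let $\mathfrak m$ be the maximal ideal of $R$. By Krull's intersection theorem, for some $j$ the module $Z$ lies in $Y\otimes\mathfrak m^jD$ and has nonzero image in $Y\otimes(\mathfrak m^jD/\mathfrak m^{j+1}D)$. The latter has a Verma flag over $k$. Thus some subquotient of $Z$ is a nonzero submodule of a Verma module, and so contains $M(\nu^-)$. ∎

### The comparison

**Proposition 5.3.** *There is an $R$-linear equivalence between the quantum and classical categories $\mathcal O_R$ that sends $M_R(\nu)$ to $M_R(\nu)$ for every $\nu\in\Lambda$.*

*Proof.* For $Y$ with a Verma flag, the isotypic decomposition of $Y_{\mathbb F}$ gives a grading $\mathbb VY\otimes\mathbb F=\bigoplus_{\nu\in\Lambda}E^\nu$. Regard $\mathbb VY$ as an object of the category $\mathcal L$ of $R$-lattices in $\Lambda$-graded $\mathbb F$-spaces. Morphisms in $\mathcal L$ are graded linear maps that preserve the lattices. The category $\mathcal L$ does not depend on $q$.

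*The functor to $\mathcal L$ is fully faithful.* A graded linear map is the same as a morphism $Y_{\mathbb F}\to Y'_{\mathbb F}$. Apply Lemma 5.2 to the composite $Y\to Y'\otimes\mathbb F/R$. It shows that the morphism sends $Y$ into $Y'$ exactly when it sends $\mathbb VY$ into $\mathbb VY'$.

*Exactness can be read in $\mathcal L$.* Enumerate $\Lambda=\{\nu_1,\dots,\nu_r\}$ so that $\nu_a>\nu_b$ implies $a<b$. Then $Y$ has a filtration in which $Y^b/Y^{b-1}$ is a sum of copies of $M_R(\nu_b)$. The submodule $Y^b$ is the intersection of $Y$ with the first $b$ isotypic components. It is also generated by the weight spaces $Y_{\nu_a-\rho}$ with $a\le b$.

These two descriptions show that $Y\mapsto Y^b$ is exact. So a three-term complex of modules with Verma flags is short exact if and only if it is so on each $\mathbb VY^b/\mathbb VY^{b-1}$. This is a condition in $\mathcal L$, since $\mathbb VY^b=\mathbb VY\cap\bigoplus_{a\le b}E^{\nu_a}$.

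*The essential image does not depend on $q$.* We use induction on $b$, for modules with $Y=Y^b$. Put $\nu=\nu_b$, and let $Z$ have a Verma flag involving only $\nu_1,\dots,\nu_{b-1}$. Extensions of $M_R(\nu)^d$ by $Z$ split uniquely over $\mathbb F$. They are therefore precisely the modules
$$\{(z,x)\in Z_{\mathbb F}\oplus M_R(\nu)^d:\ z+Z=\varphi(x)\},\qquad \varphi:M_R(\nu)^d\to Z\otimes\mathbb F/R .$$
Their lattices are given by the same formula with $\mathbb V\varphi$. It thus suffices to show that the image
$$J\subset\mathbb VZ\otimes\mathbb F/R\quad\text{of}\quad\operatorname{Hom}(M_R(\nu),Z\otimes\mathbb F/R)$$
depends only on the object $\mathbb VZ$ of $\mathcal L$.

Define $J_{\mathfrak p}$ in the same way, using $\mathbb F/R_{\mathfrak p}$. Since $R$ is normal, there is an exact sequence
$$0\to\mathbb F/R\to\bigoplus_{\operatorname{ht}\mathfrak p=1}\mathbb F/R_{\mathfrak p}\to D\to0 .$$
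We claim that $v\in J$ if and only if its image $v_{\mathfrak p}$ lies in $J_{\mathfrak p}$ for all $\mathfrak p$. Necessity is clear. Conversely, the $v_{\mathfrak p}$ define a map $M_R(\nu)\to Z\otimes\bigoplus\mathbb F/R_{\mathfrak p}$. Its composite to $Z\otimes D$ is killed by $\mathbb V$, so it vanishes by Lemma 5.2. This proves the claim.

Now split $Z_{\mathfrak p}$ according to central characters modulo $\mathfrak p$. By (Z), $J_{\mathfrak p}=0$ unless $\mathfrak p=(t_\alpha)$ and $s_\alpha\nu$ occurs in $Z$. In that case $s_\alpha\nu>\nu$, and the only summand that contributes is $M_{\mathfrak p}(s_\alpha\nu)\otimes L$, where
$$L=(\mathbb VZ)_{\mathfrak p}\cap E^{s_\alpha\nu}.$$
The only submodule of length one in $\mathbb F/R_{\mathfrak p}$ is $t_\alpha^{-1}R_{\mathfrak p}/R_{\mathfrak p}$. So Lemma 5.1(2) gives $J_{\mathfrak p}=t_\alpha^{-1}L/L$. This description does not involve $q$, which completes the induction.

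We have obtained an equivalence between the exact categories of modules with Verma flags, and it preserves Verma modules. The projective objects of these exact categories are the finitely generated projectives of $\mathcal O_R$. The equivalence therefore extends to $\mathcal O_R$ by Morita theory. ∎

**Proposition 5.4.** *This equivalence sends the quantum $X_R$ to the classical $X_R$. If $\lambda$ is dominant, then $X_R\cong M_R(u^{-1}\lambda)$.*

*Proof.* Put $\nu=u^{-1}\lambda$. Comparing characters gives $X_{\mathbb F}\cong M_{\mathbb F}(\nu)$. After normalizing the highest weight space, we have
$$M_R(\nu)\subset X_R\subset M_R^\vee(\nu).$$
By Lemma 5.1, each $X_{\mathfrak p}$ is either $M_{\mathfrak p}(\nu)$ or $M_{\mathfrak p}^\vee(\nu)$.

Suppose these two differ, so that $\mathfrak p=(t_\alpha)$ with $\alpha>0$ and $c=\langle\nu,\alpha^\vee\rangle\in\mathbb Z_{>0}$. Then $M_{k(\mathfrak p)}(\nu)$ has a singular vector of weight $\nu-\rho-c\alpha$. Dually, this weight occurs in the $U^-$-coinvariants of $M^\vee_{k(\mathfrak p)}(\nu)$. Lemma 4.3 now forces
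$$X_{\mathfrak p}=\begin{cases}M_{\mathfrak p}(\nu)&\text{if }u\alpha>0,\\ M^\vee_{\mathfrak p}(\nu)&\text{if }u\alpha<0.\end{cases}$$

The equivalence identifies the submodules of the quantum and classical $M_{\mathbb F}(\nu)$, and it preserves intersections. It preserves $M_{\mathfrak p}(\nu)$. It also preserves $M_{\mathfrak p}^\vee(\nu)$, which Lemma 5.1(2) characterizes categorically. Finally, $X_R=\bigcap_{\mathfrak p}X_{\mathfrak p}$, because its weight spaces are free over the normal ring $R$. This proves the first assertion.

If $\lambda$ is dominant, then $\langle\lambda,u\alpha^\vee\rangle=c>0$ implies $u\alpha>0$. So $X_{\mathfrak p}=M_{\mathfrak p}(\nu)$ for every $\mathfrak p$. ∎

**Proof of Theorem A.** By Propositions 3.1 and 4.2, the Hochschild group is dual to the stated Ext group in the quantum category $\mathcal O$. If $u^{-1}\mu$ and $u^{-1}\lambda$ are not linked, both the quantum and the classical Ext groups vanish. Otherwise, Propositions 5.3 and 5.4, specialized to $k$, identify them. The classical case of Proposition 4.2 gives the expression by Lie algebra homology. ∎

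## 6. Proof of Theorem B

We work over $\mathbb C$. Write $B=TN_+$, and put $N'=N_+\cap wN_+w^{-1}$ and $B'=TN'$.

The double of the Poisson–Lie group $B$ is $\mathfrak d=\mathfrak g\oplus\mathfrak h$, with the form $(x,x')-(h,h')$. The subalgebra $\mathfrak b$ is embedded by $x\mapsto(x,x_0)$, where $x_0$ is the $\mathfrak h$-component. Its dual $\mathfrak b^*=\mathfrak b^-$ is embedded by $x\mapsto(x,-x_0)$.

The cell $BwB/B=B/B'$ is a Poisson homogeneous $B$-space. Its bivector is $T$-invariant, so it vanishes at the base point. The associated Drinfeld subalgebra is therefore
$$\mathfrak l=\mathfrak b'\oplus\operatorname{Ann}_{\mathfrak b^*}(\mathfrak b')=\{(h,h):h\in\mathfrak h\}\oplus w\mathfrak n .$$

By Lu's theorem [Lu, Theorem 4.7 and Lemma 2.8], the Poisson complex of $B/B'$ is the relative Chevalley–Eilenberg complex of $(\mathfrak l,B')$ with coefficients in functions on $B$. Here $\mathfrak d$ acts by right translations, through the local isomorphism $B\to B^-\backslash(G\times T)$. Lu's isomorphism is given by left trivialization and is algebraic. Applying it to the split real form and complexifying gives the statement for regular polyvector fields, with coefficients in $\mathbb C[B]$.

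The weight $\gamma$ subcomplex has coefficients in the functions satisfying $f(tb)=t^\gamma f(b)$. Locally, such a function corresponds to the $B^-$-invariant function
$$(n_-tn_+,\,t')\longmapsto(tt')^{\gamma/2}f(n_+)$$
on $G\times T$. As a $\mathfrak g$-module, this space is the usual realization of $M^\vee(\rho+\gamma/2)$ on $\mathbb C[N_+]$. The second summand $\mathfrak h$ of $\mathfrak d$ acts by $\gamma/2$. Taking invariants under the diagonal torus gives
$$HP^i(BwB/B)_\gamma=H^i\big(w\mathfrak n,\mathfrak n';M^\vee(\rho+\gamma/2)\big)_{-\gamma/2}.$$

The module $\mathbb C[N_+]$ is an injective rational $N'$-module, and so is its tensor product with any finite-dimensional one. These modules have no higher $\mathfrak n'$-cohomology. The Hochschild–Serre spectral sequence of the subalgebra $\mathfrak n'\subset w\mathfrak n$ therefore identifies the relative cohomology with the absolute cohomology of $w\mathfrak n$. By contravariant duality, the latter is dual to $H_i(w\mathfrak n^-,M(\rho+\gamma/2))_{-\gamma/2}$. Theorem A with $\eta=0$ finishes the proof. ∎

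## 7. Richardson varieties

We use the following known consequence of Beilinson–Bernstein localization and Poincaré duality; see [RSW, Proposition 4.2.1] and [GL]. For $\lambda$ regular, dominant and integral,
$$\operatorname{Ext}_{\mathcal O}^j\big(M(x\lambda),M(y\lambda)\big)^*\cong H^{\ell(x)-\ell(y)-j}(\mathcal R_{y,x},\mathbb C).\tag{7.1}$$

**Proof of Theorem C.** Part (1) is Theorem A with $w=w_0$ and $\eta=0$.

In part (2), we have $-\nu\in W\nu$ exactly when $w_0\lambda=-\lambda$. In that case $-\nu=yw_0\lambda$ and $\ell(yw_0)-\ell(y)=N-2\ell(y)$. Now apply (7.1).

For part (3), let $U=U(\mathfrak g)$. Choose a resolution
$$0\to Y_d\to\dots\to Y_0\to M^\vee(\nu)\to0$$
by modules with Verma flags, with $d$ minimal. Such modules have no higher extensions into dual Verma modules. Hence
$$\operatorname{Ext}^j_{\mathcal O}(M(-\nu),M(\nu))=\operatorname{Ext}^j_{\mathcal O}(M^\vee(\nu),M^\vee(-\nu))=0\qquad(j>d).$$
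It suffices to prove $d\le N-h^\vee+1$, and we may assume $d\ge1$.

For a Verma module, $\operatorname{Ext}_U^\bullet(-,U)$ is a right Verma module concentrated in degree $\dim\mathfrak b$. So $\mathbb D=\operatorname{Ext}_U^{\dim\mathfrak b}(-,U)$ is an exact duality between left and right modules with Verma flags.

If $\mathbb DY_{d-1}\to\mathbb DY_d$ were surjective, its kernel would have a Verma flag. Dualizing back, so would $Y_{d-1}/Y_d$, contradicting minimality. Therefore
$$Z=\operatorname{Ext}_U^{d+\dim\mathfrak b}(M^\vee(\nu),U)\ne0 .$$
The standard bound $\operatorname{GKdim}\operatorname{Ext}^j_U(-,U)\le\dim\mathfrak g-j$ [Bj, Ch. 2] gives $\operatorname{GKdim}Z\le N-d$.

Since $\nu$ is singular or nonintegral, no nonzero finite-dimensional module has the central character of $Z$. So $Z$ has an infinite-dimensional simple highest weight quotient. The Gelfand–Kirillov dimension of this quotient is half the dimension of a nonzero nilpotent orbit [J2, Ch. 10]. The minimal such orbit has dimension $2h^\vee-2$. Hence $N-d\ge h^\vee-1$. ∎

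**Lemma 7.1.** *If $n\ge2$, then $\dim H^1(\mathcal R_{e,w_0})=n$ and $\dim H^2(\mathcal R_{e,w_0})=\binom n2+1$.*

*Proof.* Let $p_{x\varpi_j}$ denote the extremal Plücker coordinates on $G/B$. For $\ell(y)\le1$ we have $y\le w_0s_j$ for all $j$. So $\mathcal R_{y,w_0}$ is the complement, in the affine space $B^-yB/B$, of the $n$ distinct irreducible hypersurfaces $p_{w_0\varpi_j}=0$. Its $H^1$ therefore has basis $d\log(p_{y\varpi_j}/p_{w_0\varpi_j})$, $1\le j\le n$.

The affine space $Bw_0B/B$ is stratified by the $\mathcal R_{y,w_0}$, which have codimension $\ell(y)$. Let $\Omega$ be the union of the strata with $\ell(y)\le1$. Its complement has pure codimension two. Hence $H^2(\Omega)=0$, and $H^3(\Omega)$ has a basis indexed by the $y$ of length two. Identify $H^3(\Omega)$ with $H^4(G/B)$ by means of Schubert classes. The Gysin sequence becomes
$$0\to H^2(\mathcal R_{e,w_0})\to\bigoplus_{i=1}^nH^1(\mathcal R_{s_i,w_0})\to H^4(G/B).$$

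Up to a fixed scalar, the last map sends $d\log f$ to the divisor of $f$ along the codimension two strata. For $f=p_{s_i\varpi_j}/p_{w_0\varpi_j}$, this is the divisor of $p_{s_i\varpi_j}$ on $\overline{B^-s_iB/B}$. Its class is the product of the $i$-th and $j$-th Schubert divisor classes.

The last map is thus the cup product $H^2(G/B)^{\otimes2}\to H^4(G/B)$. By Borel's presentation of $H^\bullet(G/B)$, its kernel is spanned by the alternating tensors and the invariant quadratic form. ∎

**Proof of Corollary D.** The hypothesis says that $h^\vee\ge4$, so the direct sum formula of Theorem C applies for $i=2$. Only $y=e$ and $y=s_j$ contribute. Lemma 7.1 treats $y=e$. Each $\mathcal R_{s_j,s_jw_0}$ is nonempty and connected, so it contributes dimension one.

The centre has only dominant weights, whereas $\langle s_j\lambda,\alpha_j^\vee\rangle$ is unbounded below. Hence $HH^2$ is not finitely generated over the centre.

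Put $c=\langle\lambda,\alpha_j^\vee\rangle$. By Theorem C there is a nonzero central element of weight $2c\rho$. It sends the class of weight $2(s_j\lambda-\rho)$ to a weight with $\nu=s_j\lambda+c\rho$. This $\nu$ is singular, so the product is zero by Theorem C(3). ∎

**Proof of Corollary E.** Take $\gamma=\eta=0$, so that $\lambda=\rho$ and $\mu=w\rho$. Proposition 5.4 gives $X_u(\rho)=M(w_0w^{-1}\rho)$. Theorem A and (7.1) then give the cohomology of $\mathcal R_{w_0w^{-1},w_0}$. Translation by $w_0$ identifies this variety with $\mathcal R_{e,w^{-1}}$. Inversion in the unipotent radical of $B^-$ identifies the latter with $\mathcal R_{e,w}$.

The algebra of $a\times b$ quantum matrices is $A_w$ for the maximal Grassmannian permutation $w\in S_{a+b}$. In this case $\mathcal R_{e,w}$ is the top open positroid variety in $\mathrm{Gr}(a,a+b)$. For coprime $a,b$, Galashin and Lam [GL] proved that its total Betti number is $2^{a+b-1}$ times the rational Catalan number $\frac1{a+b}\binom{a+b}a$. ∎
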